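\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\title{A short proof of well-posedness for the Poisson--Nernst--Planck system with singular permanent charges in $\mathbb{R}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\maketitle

\begin{abstract}
Hsieh and Yu proved that the planar Poisson--Nernst--Planck system with no-flux boundary conditions and point charges of strengths $|\alpha_j| < 2\sqrt{2}-2$ is locally well-posed in weighted $L^2$ spaces, and globally well-posed for small data. We give a short proof of both theorems, valid for $|\alpha_j|<1$. The idea is to measure the electric field in the unweighted space $L^4$. An elementary Ladyzhenskaya-type inequality and the contraction principle then suffice, and neither the theory of Muckenhoupt weights nor a compact embedding is needed. An appendix shows that the smallness assumption can be dropped.
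\end{abstract}

\noindent {\bf Mathematics Subject Classification.} 35K51, 35K67, 35A01.

\noindent {\bf Keywords.} Poisson--Nernst--Planck system, Point charge, Ladyzhenskaya inequality, Well-posedness.

\section{Introduction}

Ions that diffuse and drift in an electric field are commonly described by the Poisson--Nernst--Planck (PNP) system. In a smooth bounded domain $\Omega\subset\mathbb{R}^2$, with permanent charges at distinct points $x_1,\dots,x_m\in\Omega$, it reads
\begin{equation}\label{pnp}
\begin{aligned}
\partial_t c_n &= \nabla\cdot(\nabla c_n - c_n\nabla\phi),\\
\partial_t c_p &= \nabla\cdot(\nabla c_p + c_p\nabla\phi),\\
\Delta\phi &= c_n - c_p + 2\pi\sum_{j=1}^m \alpha_j\delta_{x_j}.
\end{aligned}
\end{equation}
The unknowns are the anion and cation concentrations $c_n,c_p$ and the potential $\phi$. On $\partial\Omega$, both fluxes have zero normal component and $\phi$ equals a given smooth function $g$.

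Without Dirac measures, the existence theory is classical; see Gajewski and Gr\"oger \cite{GG86} and Biler, Hebisch and Nadzieja \cite{BHN94}. Biler and Nadzieja \cite{BN97} treated one species and one point charge by approximation. The work closest to this note is that of Hsieh and Yu \cite{HY22}. They rewrote \eqref{pnp} as a weighted parabolic system and, for $0<|\alpha_j|<2\sqrt2-2$, proved local well-posedness and global existence for small data. We know of no other proof of these results. Our purpose is to give a simpler one, keeping their reformulation and their notion of solution.

\subsection{Reformulation}

This subsection follows \cite[Section 1.1]{HY22}. Let $G=\sum_j\alpha_j\log|x-x_j|+H$, where the harmonic function $H\in C^\infty(\overline\Omega)$ is chosen so that $G=g$ on $\partial\Omega$. Put
\[
w=e^G=e^H\prod_{j=1}^m|x-x_j|^{\alpha_j},\qquad u=w^{-1}c_n,\qquad v=wc_p,\qquad \psi=\phi-G .
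\]
With $\nu$ the outer normal, the initial-boundary value problem becomes
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&wu_t=\nabla\cdot[w(\nabla u-u\nabla\psi)] &&\text{in }\Omega,\\
&w^{-1}v_t=\nabla\cdot[w^{-1}(\nabla v+v\nabla\psi)] &&\text{in }\Omega,\\
&\Delta\psi=wu-w^{-1}v &&\text{in }\Omega,\\
&(\nabla u-u\nabla\psi)\cdot\nu=(\nabla v+v\nabla\psi)\cdot\nu=\psi=0 &&\text{on }\partial\Omega,\\
&(u,v)=(u_0,v_0) &&\text{at }t=0 .
\end{aligned}
\right.
\end{equation}
For $\mu\in\{w,1/w\}$, let $L^2_\mu=L^2(\Omega,\mu\,dx)$, and let $H^1_\mu$ consist of the functions in $L^2_\mu$ whose weak gradient is in $L^2_\mu$. Its dual is $H^{-1}_\mu$, with the pairing that extends the inner product of $L^2_\mu$.

\begin{defn}[{\cite[Definition 1.4]{HY22}}]\label{def}
A weak solution of \eqref{sys} on $(0,T)$ is a triple $(u,v,\psi)$ with
\[
(u,v)\in L^2(0,T;H^1_w\times H^1_{1/w}),\qquad (u_t,v_t)\in L^2(0,T;H^{-1}_w\times H^{-1}_{1/w}),
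\]
such that $\psi(t)\in H^1_0(\Omega)$ solves the Poisson equation in \eqref{sys} weakly, and
\begin{align*}
\int_\Omega w\,[u(t)\xi(t)-u_0\xi(0)]\,dx&=\int_0^t\!\!\int_\Omega w\,[u\xi_t-(\nabla u-u\nabla\psi)\cdot\nabla\xi]\,dx\,ds,\\
\int_\Omega w^{-1}[v(t)\eta(t)-v_0\eta(0)]\,dx&=\int_0^t\!\!\int_\Omega w^{-1}[v\eta_t-(\nabla v+v\nabla\psi)\cdot\nabla\eta]\,dx\,ds
\end{align*}
for all $(\xi,\eta)\in H^1(0,T;H^1_w\times H^1_{1/w})$ and almost every $t\in(0,T)$.
\end{defn}

\subsection{Main results}

We assume throughout that
\begin{equation}\label{alpha}
|\alpha_j|<1,\qquad j=1,\dots,m .
\end{equation}
Since $2\sqrt2-2<1$, the next two theorems contain Theorems 1.5 and 1.6 of \cite{HY22}.

\begin{thm}\label{local}
Let $u_0\in L^2_w$ and $v_0\in L^2_{1/w}$ be non-negative. For some $T=T(\|u_0\|_{L^2_w},\|v_0\|_{L^2_{1/w}})>0$, problem \eqref{sys} has exactly one weak solution on $(0,T)$. It satisfies $u,v\ge0$ and
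\[
(u,v)\in C([0,T];L^2_w\times L^2_{1/w})\cap L^2(0,T;H^1_w\times H^1_{1/w}).
\]
\end{thm}

\begin{thm}\label{global}
There is $\epsilon=\epsilon(\Omega,w)>0$ such that the solution of Theorem \ref{local} extends to all $t>0$ whenever $\|u_0\|_{L^2_w}^2+\|v_0\|_{L^2_{1/w}}^2<\epsilon$.
\end{thm}

The whole difficulty lies in the drift term. We estimate it by
\begin{equation}\label{idea}
\Big|\int_\Omega w\,u\,\nabla\psi\cdot\nabla\xi\,dx\Big|\le\|\nabla\psi\|_4\,\|w^{1/2}u\|_4\,\|w^{1/2}\nabla\xi\|_2,
\end{equation}
where $\|\cdot\|_p$ is the norm of the unweighted space $L^p(\Omega)$. No weight falls on $\nabla\psi$, so one ordinary elliptic estimate serves both species. The factor $\|w^{1/2}u\|_4$ is controlled by applying the embedding $W^{1,1}\subset L^2$ to $wu^2$.

\subsection{Remarks and discussion}

\begin{itemize}
\item[(i)] In \cite{HY22}, H\"older's inequality is applied for the measures $w^{\pm1}dx$, so $\nabla\psi$ must be estimated in two weighted spaces. That proof draws on four results for Muckenhoupt weights: a Sobolev--Poincar\'e inequality \cite{FKS82,HKM06}, an extension theorem \cite{C92}, a compact embedding \cite{F00} and a weighted $W^{2,p}$ estimate \cite{DST08}. It continues with a Galerkin scheme for the equations with frozen drift, the Aubin--Lions lemma, Schauder's theorem and a separate estimate for uniqueness. None of these steps appears below. Apart from basic facts on Sobolev functions, we quote only the unweighted $W^{2,4/3}$ estimate for the Laplacian and J.-L. Lions' theorem for an abstract heat equation.

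\item[(ii)] The individual tools are classical. Lemma \ref{lady} is Ladyzhenskaya's inequality \cite{L59} when $\mu=1$, and we use it as in the theory of the planar Navier--Stokes equations. For a pure power weight it is, up to a lower-order term, a case of the Caffarelli--Kohn--Nirenberg inequalities \cite{CKN84}; we prove it directly by Hardy's argument. Testing with the negative part, and combining mass conservation with a differential inequality for small data, follow \cite{HY22}. In the latter step we replace the weighted Poincar\'e inequality by an interpolation in the manner of Nash \cite{N58}. Our contribution is the splitting \eqref{idea} and the resulting proof.

\item[(iii)] The same estimates make the free energy method of \cite{GG86,BHN94} available, and this gives global existence for data of any size (Theorem \ref{large}). The proofs of Theorems \ref{local} and \ref{global} do not depend on this supplement.

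\item[(iv)] Condition \eqref{alpha} says exactly that $w,1/w\in L^2(\Omega)$. Without it, Lemma \ref{lady} fails for $h=1$ and one of the two weights. We make no claim about larger charges.
\end{itemize}

Section \ref{sec_local} contains the two basic estimates and the proof of Theorem \ref{local}. Section \ref{sec_global} proves Theorem \ref{global}, and the Appendix treats large data. The notation $a\lesssim b$ means $a\le Cb$. Unless otherwise stated, constants depend only on $\Omega$ and $w$.

\section{Local well-posedness}\label{sec_local}

\subsection{Weighted Sobolev spaces}

Set $\cH=L^2_w\times L^2_{1/w}$ and $\cV=H^1_w\times H^1_{1/w}$. These are separable Hilbert spaces; $\cV$ is complete because $L^2_w$ and $L^2_{1/w}$ embed in $L^1(\Omega)$. Since $\cV$ contains $C^\infty(\overline\Omega)^2$, it is dense in $\cH$, and $\cV\subset\cH\subset\cV'$.

\begin{lem}\label{lady}
For $\mu\in\{w,1/w\}$ and $h\in H^1_\mu$,
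\[
\|\mu^{1/2}h\|_4^2\lesssim\|h\|_{L^2_\mu}\|h\|_{H^1_\mu}.
\]
\end{lem}

\begin{proof}
On $\Omega'=\Omega\setminus\{x_1,\dots,x_m\}$ the weight is smooth and positive. Hence $f=h^2$ lies in $W^{1,1}_{\rm loc}(\Omega')$, and
\[
N:=\int_\Omega\mu\,(f+|\nabla f|)\,dx\le3\|h\|_{L^2_\mu}\|h\|_{H^1_\mu}.
\]
We claim that $\int_\Omega f|\nabla\mu|\,dx\lesssim N$. Fix $R>0$ so that the closed discs of radius $2R$ about the $x_j$ are disjoint and lie in $\Omega$. Outside the discs of radius $R$ we have $|\nabla\mu|\lesssim\mu$, so only these discs matter.

Use polar coordinates $(r,\theta)$ about $x_j$. For $r<2R$, the weight $\mu$ is comparable to $r^\beta$ and $|\nabla\mu|\lesssim r^{\beta-1}$, where $\beta=\pm\alpha_j>-1$. For almost every $\theta$, apply the fundamental theorem of calculus between $r<R$ and $r'\in(R,2R)$, and average over $r'$. This gives
\[
f(r,\theta)\lesssim\int_r^{2R}(f+|\nabla f|)(s,\theta)\,ds .
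\]
The claim follows from Fubini's theorem:
\begin{align*}
\int_{\{r<R\}}f|\nabla\mu|\,dx&\lesssim\int_0^{2\pi}\!\!\int_0^Rr^\beta f\,dr\,d\theta\\
&\lesssim\int_0^{2\pi}\!\!\int_0^{2R}\frac{s^{\beta+1}}{\beta+1}(f+|\nabla f|)\,ds\,d\theta\lesssim N .
\end{align*}

Thus $\|\mu f\|_{W^{1,1}(\Omega')}\lesssim N$. Sobolev functions are characterized by absolute continuity on almost every line parallel to an axis, and almost every such line misses the $x_j$. So $W^{1,1}(\Omega')=W^{1,1}(\Omega)\subset L^2(\Omega)$, and $\|\mu^{1/2}h\|_4^2=\|\mu f\|_2\lesssim N$.
\end{proof}

\begin{lem}\label{field}
For $U=(u,v)\in\cH$, the equation $\Delta\psi=wu-w^{-1}v$ has a unique weak solution $\psi_U\in H^1_0(\Omega)$, and
\[
\|\psi_U\|_{W^{1,4}(\Omega)}\lesssim\|wu-w^{-1}v\|_{4/3}\lesssim\|U\|_\cH .
\]
\end{lem}

\begin{proof}
H\"older's inequality gives $\|\mu h\|_{4/3}\le\|\mu^{1/2}\|_4\|h\|_{L^2_\mu}$ for $\mu=w^{\pm1}$, and $\|\mu^{1/2}\|_4<\infty$ by \eqref{alpha}. The Laplacian is an isomorphism from $W^{2,4/3}\cap W^{1,4/3}_0(\Omega)$ onto $L^{4/3}(\Omega)$ \cite[Theorem 9.15 and Lemma 9.17]{GT01}, and $W^{2,4/3}(\Omega)\subset W^{1,4}(\Omega)$. This gives existence and the estimate. Uniqueness holds because a harmonic function in $H^1_0(\Omega)$ vanishes.
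\end{proof}

For $U\in\cH$ and $Z=(z_1,z_2)$, $\Xi=(\xi,\eta)\in\cV$, define
\begin{align*}
\langle AZ,\Xi\rangle&=\int_\Omega(w\nabla z_1\cdot\nabla\xi+w^{-1}\nabla z_2\cdot\nabla\eta)\,dx,\\
\langle B(U,Z),\Xi\rangle&=\int_\Omega(wz_1\nabla\xi-w^{-1}z_2\nabla\eta)\cdot\nabla\psi_U\,dx .
\end{align*}
Then $A:\cV\to\cV'$ is bounded and $\langle AZ,Z\rangle=\|Z\|_\cV^2-\|Z\|_\cH^2$. The map $B$ is bilinear. By \eqref{idea}, its analogue for $1/w$, and the two lemmas,
\begin{equation}\label{B}
\|B(U,Z)\|_{\cV'}\lesssim\|\nabla\psi_U\|_4\|Z\|_\cH^{1/2}\|Z\|_\cV^{1/2}\lesssim\|U\|_\cH\|Z\|_\cH^{1/2}\|Z\|_\cV^{1/2}.
\end{equation}

Let $W_T=\{Z\in L^2(0,T;\cV):Z_t\in L^2(0,T;\cV')\}$. We quote the following theorem of J.-L. Lions; see \cite[Chapter XVIII, Sections 1 and 3]{DL92}. It holds for any triple $\cV\subset\cH\subset\cV'$ of separable Hilbert spaces with dense continuous inclusions, and any $A$ with the two properties above.

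\begin{lem}\label{lions}
The space $W_T$ embeds continuously in $C([0,T];\cH)$, and $C^1([0,T];\cV)$ is dense in $W_T$. For $Z_0\in\cH$ and $f\in L^2(0,T;\cV')$, there is a unique $Z\in W_T$ with $Z_t+AZ=f$ and $Z(0)=Z_0$.
\end{lem}

The usual chain rule follows. It justifies all the nonlinear test functions used below.

\begin{cor}\label{chain}
Let $\Phi\in C^1(\cH)$ have a Lipschitz gradient $\Phi':\cH\to\cH$ with $\|\Phi'(Z)\|_\cV\le C_\Phi(1+\|Z\|_\cV)$ for $Z\in\cV$. If $U\in W_T$, then $t\mapsto\Phi(U(t))$ is absolutely continuous with derivative $\langle U_t,\Phi'(U)\rangle$.
\end{cor}

\begin{proof}
Take $U_k\in C^1([0,T];\cV)$ converging to $U$ in $W_T$. The sequence $\Phi'(U_k)$ converges to $\Phi'(U)$ in $C([0,T];\cH)$. It is bounded in $L^2(0,T;\cV)$, so it also converges weakly there. Now pass to the limit in $\Phi(U_k(t))-\Phi(U_k(0))=\int_0^t\langle\partial_tU_k,\Phi'(U_k)\rangle\,ds$.
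\end{proof}

\subsection{Proof of Theorem \ref{local}}

Give $X_T=C([0,T];\cH)\cap L^2(0,T;\cV)$ the sum of the two norms. Since $\int_0^T\|Z\|_\cV\,dt\le T^{1/2}\|Z\|_{X_T}$, estimate \eqref{B} yields
\begin{equation}\label{BT}
\|B(U,Z)\|_{L^2(0,T;\cV')}\lesssim T^{1/4}\|U\|_{X_T}\|Z\|_{X_T}.
\end{equation}
Write $U=(u,v)$ and $U_0=(u_0,v_0)$. After integration by parts in time, the identities of Definition \ref{def} read
\[
(U(0)-U_0,\Xi(0))_\cH+\int_0^t\langle U_t+AU-B(U,U),\Xi\rangle\,ds=0 .
\]
Hence the weak solutions are exactly the triples $(u,v,\psi_U)$ with
\begin{equation}\label{abs}
U\in W_T,\qquad U_t+AU=B(U,U),\qquad U(0)=U_0 .
\end{equation}
(To derive \eqref{abs}, take $\Xi$ independent of time.)

\medskip
\noindent\emph{Existence.} The solution $Z$ in Lemma \ref{lions} satisfies
\[
\frac{d}{dt}\|Z\|_\cH^2+\|Z\|_\cV^2\le2\|Z\|_\cH^2+\|f\|_{\cV'}^2,
\]
so $\|Z\|_{X_T}\lesssim\|Z_0\|_\cH+\|f\|_{L^2(0,T;\cV')}$, uniformly in $T\le1$. For $U\in X_T$, let $F(U)\in W_T$ be the solution with $Z_0=U_0$ and $f=B(U,U)$. By \eqref{BT} and bilinearity, there is $K\ge1$ such that, for all $T\le1$, we have $\|F(0)\|_{X_T}\le K\|U_0\|_\cH$ and
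\begin{equation}\label{lip}
\|F(U)-F(\widetilde U)\|_{X_T}\le KT^{1/4}\big(\|U\|_{X_T}+\|\widetilde U\|_{X_T}\big)\|U-\widetilde U\|_{X_T}.
\end{equation}
Choose
\begin{equation}\label{time}
\rho=1+2K\|U_0\|_\cH,\qquad T=(4K\rho)^{-4}.
\end{equation}
On the ball $\{\|U\|_{X_T}\le\rho\}$ the map $F$ has Lipschitz constant at most $1/2$, and $\|F(0)\|_{X_T}\le\rho/2$. So $F$ is a contraction of this ball into itself, and its fixed point solves \eqref{abs}.

\medskip
\noindent\emph{Uniqueness.} Let $U$ and $\widetilde U$ solve \eqref{abs} on any interval $[0,T]$, and let $[0,t_0]$ be the largest initial interval on which they agree. If $t_0<T$, both are fixed points on $[t_0,t_0+\tau]$ of the map $F$ with datum $U(t_0)$. For small $\tau$, \eqref{lip} forces them to agree there, a contradiction.

\medskip
\noindent\emph{Non-negativity.} Let $U$ solve \eqref{abs}, and let $Z$ be either $U$ or $U^-=(\min\{u,0\},\min\{v,0\})$. In both cases Corollary \ref{chain} applies to $\Phi(U)=\frac12\|Z\|_\cH^2$, whose gradient is $Z$. Also $\langle AU,Z\rangle=\langle AZ,Z\rangle$ and $\langle B(U,U),Z\rangle=\langle B(U,Z),Z\rangle$. Thus \eqref{B} gives
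\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|Z\|_\cH^2+\|Z\|_\cV^2\le\|Z\|_\cH^2+C\|\nabla\psi\|_4\|Z\|_\cH^{1/2}\|Z\|_\cV^{3/2}.
\end{equation}
By the inequalities of Young and Gronwall,
\begin{equation}\label{gronwall}
\|Z(t)\|_\cH^2\le\|Z(0)\|_\cH^2\exp\Big(C\int_0^t\big(1+\|\nabla\psi\|_4^4\big)\,ds\Big).
\end{equation}
The integral is finite by Lemma \ref{field}. Since $U^-(0)=0$, we get $U^-=0$, that is, $u,v\ge0$. \qed

\section{Global existence}\label{sec_global}

By Theorem \ref{local}, the solution extends to a non-negative solution on a maximal interval $[0,T_*)$. By \eqref{time}, if $T_*<\infty$ then $\|U(t)\|_\cH\to\infty$ as $t\uparrow T_*$.

\begin{proof}[Proof of Theorem \ref{global}]
Put $y(t)=\|U(t)\|_\cH^2$. Testing \eqref{abs} with $(1,1)$ shows that the mass
\[
M=\int_\Omega(wu+w^{-1}v)\,dx
\]
is constant, so $M\lesssim y(0)^{1/2}$. For $\mu=w^{\pm1}$, H\"older's inequality and Lemma \ref{lady} give
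\[
\int_\Omega\mu h^2\le\Big(\int_\Omega\mu|h|\Big)^{1/2}\Big(\int_\Omega\mu^2h^4\Big)^{3/8}\Big(\int_\Omega\mu^{-2}\Big)^{1/8}\lesssim\|\mu h\|_1^{1/2}\|h\|_{H^1_\mu}^{3/2}.
\]
As $u,v\ge0$, it follows that $y\lesssim y(0)^{1/4}\|U\|_\cV^{3/2}$. Insert this and $\|\nabla\psi\|_4\lesssim y^{1/2}$ into \eqref{energy} with $Z=U$:
\[
\frac12y'+\|U\|_\cV^2\le C\big(y(0)^{1/4}+y^{3/4}\big)\|U\|_\cV^{3/2}.
\]
By Young's inequality and $y\le\|U\|_\cV^2$, there is a constant $K_1\ge1$ with
\[
y'+y\le K_1\big(y(0)+y^3\big).
\]
Set $\kappa=(2K_1)^{-1/2}$ and $\epsilon=\kappa^3<\kappa$, and suppose $y(0)<\epsilon$. As long as $y\le\kappa$, we have $y'+y\le2K_1\kappa^3=\kappa$, and therefore $y(t)-\kappa\le e^{-t}(y(0)-\kappa)<0$. So $y$ never reaches $\kappa$, and $T_*=\infty$.
\end{proof}

\section{Appendix}

Here we remove the smallness assumption. The use of the free energy, and of the resulting $L\log L$ bound to gain a small constant in an interpolation inequality, is adapted from the theory without point charges \cite{GG86,BHN94}.

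\begin{thm}\label{large}
Under \eqref{alpha}, the solution of Theorem \ref{local} is global for all non-negative $u_0\in L^2_w$ and $v_0\in L^2_{1/w}$.
\end{thm}

\begin{proof}
Fix $T<T_*$. Constants may now depend on $\|U_0\|_\cH$, but not on $T$ or on the parameters $\delta$ and $L$ below. By \eqref{gronwall} with $Z=U$, it is enough to prove
\begin{equation}\label{goal}
\int_0^T\|\nabla\psi\|_4^4\,dt\lesssim1+T .
\end{equation}
Since $w^{\pm1}\in L^2(\Omega)$, the space $W^{1,4}(\Omega)$ embeds in $H^1_w$ and in $H^1_{1/w}$. By Lemma \ref{field} we can therefore choose $\delta\in(0,1]$ with
\begin{equation}\label{delta}
\delta\int_0^T\!\!\int_\Omega(w+w^{-1})|\nabla\psi|^2\,dx\,dt\le1 .
\end{equation}
Put $a=u+\delta$, $b=v+\delta$, $P=\nabla(\log a-\psi)$, $Q=\nabla(\log b+\psi)$, and
\begin{align*}
E&=\int_\Omega\Big(wa\log a+w^{-1}b\log b+\frac12|\nabla\psi|^2\Big)dx,\\
D&=\int_\Omega\big(wa|P|^2+w^{-1}b|Q|^2\big)\,dx .
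\end{align*}

We first bound $E$ and $D$. Extend $s\mapsto(s+\delta)\log(s+\delta)$ to $s<0$ by its second-order Taylor polynomial at $0$. The extension has a bounded second derivative. The Poisson equation shows that the gradient of $U\mapsto\frac12\|\nabla\psi_U\|_2^2$ in $\cH$ is $(-\psi_U,\psi_U)$, which is a bounded linear map from $\cH$ to $\cV$. So Corollary \ref{chain} applies to $E$, whose gradient along the solution is $(1+\log a-\psi,\,1+\log b+\psi)$. We have
\[
\nabla u-u\nabla\psi=aP+\delta\nabla\psi,\qquad\nabla v+v\nabla\psi=bQ-\delta\nabla\psi .
\]
Using these identities and $\delta\le a,b$, we obtain
\[
E'=-D-\delta\int_\Omega(wP-w^{-1}Q)\cdot\nabla\psi\,dx\le-\frac D2+\frac\delta2\int_\Omega(w+w^{-1})|\nabla\psi|^2\,dx .
\]
Now $s\log_+s-1\le s\log s\le s^2$ for $s>0$; in particular $E(0)\le C$. Integrating and using \eqref{delta}, we find
\begin{equation}\label{entropy}
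\sup_{[0,T]}\int_\Omega\big(wa\log_+a+w^{-1}b\log_+b\big)\,dx+\int_0^TD\,dt\lesssim1 .
\end{equation}

Next let $c=wa+w^{-1}b$. Conservation of mass gives $\|c\|_1\lesssim1$. For almost every $t$, apply Lemma \ref{lady} to $\sqrt a\in H^1_w$ and $\sqrt b\in H^1_{1/w}$. Since $4|\nabla\sqrt a|^2=a|P+\nabla\psi|^2$ and $4|\nabla\sqrt b|^2=b|Q-\nabla\psi|^2$, we get $c\in L^2(\Omega)$ and
\[
\|c\|_2^2\lesssim1+D+\int_\Omega c\,|\nabla\psi|^2\,dx\le1+D+\|c\|_2\|\nabla\psi\|_4^2 .
\]
Hence
\begin{equation}\label{c2}
\|c\|_2^2\lesssim1+D+\|\nabla\psi\|_4^4 .
\end{equation}

Finally, for $L>1$ let $c_L=wa\,\mathbf 1_{\{a>L\}}+w^{-1}b\,\mathbf 1_{\{b>L\}}$. Then $|\Delta\psi|\le c\le L(w+w^{-1})+c_L$, and $\|c_L\|_1\lesssim1/\log L$ by \eqref{entropy}. Lemma \ref{field}, the inequality $\|c_L\|_{4/3}^4\le\|c_L\|_1^2\|c\|_2^2$ and \eqref{c2} give
\[
\|\nabla\psi\|_4^4\le CL^4+\frac{C}{(\log L)^2}\big(1+D+\|\nabla\psi\|_4^4\big).
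\]
Fix $L$ with $C(\log L)^{-2}\le1/2$. Then $\|\nabla\psi\|_4^4\lesssim1+D$, and \eqref{goal} follows from \eqref{entropy}.
\end{proof}

\end{document}
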